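# The limit law of the extrema of Potts and random-cluster interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lubetzky proved that the extreme heights of the low-temperature 3D Potts and random-cluster interfaces are tight around their means. We determine their joint law. Up to a polynomially small error in total variation, the maxima and minima of all these interfaces are independent discretized Gumbel variables, and the high peaks form a Poisson process. The results hold in every dimension $d\ge3$ and, for the random-cluster model, for every $q>0$. They also cover Dobrushin's Ising interface.

## 1. Introduction

### 1.1 The model

Fix $d\ge3$ and put $\nu=2(d-1)$. The last coordinate of $\mathbb R^d$ is the *height*. For a *column* $x\in\mathbb Z^{d-1}$ let $Q_x=x+[0,1]^{d-1}$. The sites of the model are the *cells* $(x,k)=Q_x\times[k-1,k]$, and the cells with a given $k$ form *layer* $k$. A *plaquette* is a closed $(d-1)$-dimensional face of a cell.

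Sets of plaquettes are identified with their unions. Two closed sets *touch* if they intersect, and columns $x,y$ touch if $Q_x,Q_y$ do. "Connected" refers to touching, while paths are nearest-neighbour unless stated otherwise. We write $B(x,r)$ for the $\ell^\infty$ ball of columns.

Let $B_n$ be a centred cube of $n^{d-1}$ columns. Put $\Lambda=\bigcup_{x\in B_n}Q_x\times\mathbb R$, and let $\Lambda^N$ be its part at heights in $[-N,N]$. Let $\Pi$ be the hyperplane of height $0$.

A configuration is a set $K$ of plaquettes, dual to the closed edges. It agrees with $\Pi$ on plaquettes not contained in $\Lambda^N$, and it separates the top from the bottom. Its random-cluster (FK) weight is

$$z^{\#\{p\in K:\,p\subset\Lambda^N\}}\,q^{b(K)},\qquad z=\frac1{e^\beta-1},$$

where $b(K)$ is the number of bounded components of $\mathbb R^d\setminus K$, that is, of finite open clusters.

In the *FK case*, $q>0$ is real. In the *Potts case*, $q\ge2$ is an integer, and we also colour the top cluster red, the bottom cluster blue, and the finite clusters independently and uniformly. The colouring is the Potts model with Dobrushin boundary conditions. We write $\mathbb P_n$ for the limit $N\to\infty$; §2.2 shows that the joint law of the interfaces converges.

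Let $V_{\rm top},V_{\rm bot}$ be the two infinite open clusters, and $V_{\rm red},V_{\rm blue}$ the infinite nearest-neighbour red and blue clusters. Let $\widehat V_\star$ be $V_\star$ together with the finite nearest-neighbour components of its complement. The plaquette boundaries $\mathcal I_\star$ of the sets $\widehat V_\star$ are the four interfaces of [CL].

We add a fifth interface $\mathcal I_{\rm dob}$, the unbounded connected component of the plaquettes separating different colours. For $q=2$ it is the interface of [D, GL1, GL2]. The *type* $\star$ ranges over top and bot in the FK case, and over all five in the Potts case.

Let $M^+_\star$ be the maximal height of $\mathcal I_\star$. The *mirror image* of a configuration is obtained by reflecting in $\Pi$ and exchanging red and blue. Let $M^-_\star$ be $M^+_\star$ of the mirror image. Then $-M^-_{\rm top}$ is the minimal height of $\mathcal I_{\rm bot}$, $-M^-_{\rm red}$ is that of $\mathcal I_{\rm blue}$, and so on. Thus $(M^\pm_\star)$ lists all the extrema.

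### 1.2 Previous results

Rigidity at large $\beta$ is due to Dobrushin [D] for the Ising model and to Gielis and Grimmett [GG] for the FK model. The best results on the extrema that I know of are the following, stated for $d=3$.

* For the Ising model, Gheissari and Lubetzky proved a law of large numbers [GL1] and tightness [GL2]. They also gave Gumbel-type upper and lower tail bounds, which do not match, and showed that no centring gives a nondegenerate limit [GL2].
* Chen and Lubetzky [CL] proved tightness and $\mathbb EM^\pm_\star\sim(2/\alpha_\star)\log n$ for their four interfaces, with $q\ge1$. They showed $4\beta-C\le\alpha_{\rm top}\le4\beta$ and found the differences of the rates to order $e^{-\beta}$.
* Chen, Gheissari and Lubetzky [CGL] identified the rate of the largest oscillation of $\mathcal I_{\rm blue}$ with a bulk connectivity rate $\xi$. They sharpened its centring to $(2/\xi)\log n+O(1)$.

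These works locate the probability of a tall peak only up to a constant factor at best, which does not determine the law of the maximum. The recent work [LL] concerns tilted interfaces.

### 1.3 New results

In all statements $d$ and $q$ are fixed, $\beta\ge\beta_0(d,q)$, and $c>0$ depends on $d,q,\beta$.

**Theorem 1 (limit law).** There are constants $\alpha_\star,A_\star\in(0,\infty)$ with the following property. Put $t_\star(n)=\alpha_\star^{-1}\log(A_\star n^{d-1})$, and let $G^\pm_\star$ be independent standard Gumbel variables. Then

$$d_{\rm TV}\Big((M^\pm_\star)_{\star,\pm},\ \big(\lfloor t_\star(n)+G^\pm_\star/\alpha_\star\rfloor\big)_{\star,\pm}\Big)=O(n^{-c}).$$

In particular, uniformly in $h\in\mathbb Z$,

$$\mathbb P_n(M^\pm_\star<h)=\exp\big(-A_\star n^{d-1}e^{-\alpha_\star h}\big)+O(n^{-c}).$$

Moreover, with $\gamma_{\rm E}$ denoting Euler's constant,

$$\mathbb E_nM^\pm_\star=t_\star(n)+\frac{\gamma_{\rm E}}{\alpha_\star}-\frac12+\sum_{k\ne0}\frac{\Gamma(1-2\pi ik/\alpha_\star)}{2\pi ik}\,e^{2\pi ik\,t_\star(n)}+O(n^{-c}).\tag{1}$$

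So the subsequential limits of $M^\pm_\star-\lfloor t_\star(n)\rfloor$ are exactly the laws of $\lfloor\vartheta+G/\alpha_\star\rfloor$, with $G$ Gumbel and $\vartheta\in[0,1]$. Conventions for the boundary layer change $n$ by $O(1)$, which the errors absorb.

Let $g_\star(x)$ be the height of the highest horizontal plaquette of $\mathcal I_\star$ in column $x$. Call $x$ a *$(\star,+)$-peak of height $h\ge1$* if $g_\star(x)=h$ and $x$ is the lexicographically first maximizer of $g_\star$ on $B(x,h^2)$. The $(\star,-)$-peaks are those of the mirror image.

**Theorem 2 (peaks).** Put $\lambda_\star(h)=A_\star(1-e^{-\alpha_\star})e^{-\alpha_\star h}$.

(a) The limit $\rho_\star(h)=\lim_n\mathbb P_n(0\text{ is a }(\star,+)\text{-peak of height }h)$ exists, and $\rho_\star(h)=\lambda_\star(h)(1+O(e^{-ch}))$.

(b) There is $\delta>0$ with the following property. Put $h_\star=\lceil(1-\delta)(d-1)\alpha_\star^{-1}\log n\rceil$. The family of peak indicators, indexed by $(x,h,\star,\pm)$ with $x\in B_n$ and $h\ge h_\star$, is within $O(n^{-c})$ in total variation of independent Poisson variables with means $\lambda_\star(h)$.

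**Theorem 3 (rates).** As $\beta\to\infty$,

$$\alpha_\star=\nu\beta-(s_\star-1)e^{-\beta}+O(e^{-2\beta}),$$

where $(s_{\rm top},s_{\rm dob},s_{\rm red},s_{\rm blue},s_{\rm bot})=(q,\,q-1,\,q-1,\,1,\,0)$. In the Potts case, including $q=2$,

$$\alpha_{\rm top}<\alpha_{\rm dob}<\alpha_{\rm red}<\alpha_{\rm blue}<\alpha_{\rm bot}.$$

### 1.4 Method and credits

We represent the interface by a gas of decorated walls with *nonnegative* weights. Cutting a tall peak at a narrow layer then factorizes its weight exactly, which gives a renewal equation for the top of the peak. The base interacts with the rest of the interface, but it cancels in the ratio $\rho_\star(h+1)/\rho_\star(h)$. No correlation inequality is used.

Walls come from [D], and decorated walls from [HKZ]. The shift that makes the weights nonnegative is a known device for planar Ising contours; see [IST]. Cut-points of pillars are central in [GL1, GL2, CL], and the renewal scheme is that of Ornstein–Zernike theory [CIV, OV]. The outside results used in the proofs are the Kotecký–Preiss theorem, the Chen–Stein bound, and standard topology.

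Constants $C,C_i$ depend only on $d,q$, and $z$ is always small in terms of them. Constants implied by $O(\cdot)$ may depend on $\beta$, except in §4.

## 2. A gas of walls with nonnegative weights

We use two standard Phragmén–Brouwer properties of $\mathbb R^k$, for unions of faces of the cubic lattice. Both follow from the Mayer–Vietoris sequence and $H_1(\mathbb R^k)=0$.

* **(T1)** The number of complementary components, minus one, is additive over disjoint unions. Two points separated by a disjoint union of two sets are separated by one of them.
* **(T2)** If $F$ is connected and $O$ is a component of its complement, then $\partial O$ and $\{y\in O:\operatorname{dist}_\infty(y,F)<1/2\}$ are connected.

### 2.1 The full interface

A *full interface* is a connected set $I$ of plaquettes that differs from $\Pi$ in finitely many plaquettes and separates top from bottom. Its *regions* are the components of its complement, viewed as sets of cells. They are the upper region $U^+$, the lower region $U^-$, and $b(I)$ bounded *pockets*.

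In the Potts case, a full interface also carries a colour for each pocket; $U^+$ is red and $U^-$ is blue. Put $\kappa=1$ in the Potts case and $\kappa=q$ in the FK case, so that each pocket has total weight $q$.

Regard $I$ as a configuration in its own right. Let $D_\star(I)$ be the set of cells joined to $U^-$ by a *$\star$-path*, defined as follows.

| Type | $\star$-path |
|---|---|
| top | a path avoiding $U^+$ |
| dob | a sequence of non-red cells, each touching the next |
| red | a path avoiding $V_{\rm red}$ |
| blue | a path of blue cells |
| bot | a path not crossing $I$ |

Each $D_\star(I)$ is a union of regions that contains $U^-$ and not $U^+$.

Given a configuration $K$, let $I$ be its unbounded connected component. By (T1) it separates top from bottom. The rest of $K$ is at distance at least $1$ from $I$. So by (T2), the cells of a region $U$ that touch $I$ all lie in one open cluster $\mathcal C_U$. Give $U$ the colour of $\mathcal C_U$. Given $K$, the colours of the pockets are independent and uniform.

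**Lemma 1.** The configurations $K$ and $I$ have the same interfaces $\mathcal I_\star$. Moreover $g_\star(x)=\max\{k:(x,k)\in D_\star(I)\}$ and $M^+_\star=\max_xg_\star(x)$.

*Proof.* First let $\star\ne{\rm dob}$, and let $V,V'$ be the sets $V_\star$ for $K$ and for $I$. A path passes from a region $U$ to another region $U'$ only by a step from $\mathcal C_U$ to $\mathcal C_{U'}$. Hence $V\subset V'$, and $V'$ is the union of the regions with $\mathcal C_U\subset V$. The set $U\setminus\mathcal C_U$ is finite, and a path can leave it only through $\mathcal C_U$. Thus $V\subset V'\subset\widehat V$, which gives $\widehat{V'}=\widehat V$.

For top and red, $D_\star$ is the complement of $\widehat{V'}$. For blue and bot, $D_\star=V'$, and filling holes does not change the highest cell of a column. The formulas follow.

Next, $\mathcal I_{\rm dob}\subset I$, and cells touching $I$ have the same colours in both configurations. So $\mathcal I_{\rm dob}$ is unchanged. Each of its plaquettes is a face of a non-red cell, and by connectedness these cells lie in $D_{\rm dob}$. Conversely, let $O$ be the upper unbounded component of $\mathbb R^d\setminus D_{\rm dob}$. By (T2), $\partial O$ is a connected set of plaquettes between red and non-red cells, so $\partial O\subset\mathcal I_{\rm dob}$. It contains the top face of the highest cell of $D_{\rm dob}$ in each column. ∎

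### 2.2 Decorations

Every column contains a horizontal plaquette of $I$. Let $\operatorname{ex}(I)$ be the number of plaquettes left after removing one horizontal plaquette from each column. Call $I$ *admissible* if it agrees with $\Pi$ on plaquettes not contained in $\Lambda$. Equivalently, $I\cap(Q_x\times\mathbb R)$ is a single horizontal plaquette whenever $Q_x\times\mathbb R$ does not touch $\Lambda$.

A *contour* is a finite connected set $\gamma$ of plaquettes. Give it weight $w(\gamma)=z^{|\gamma|}q^{b(\gamma)}$. A bounded component has a boundary plaquette with outward normal in the first coordinate direction, so $b(\gamma)\le|\gamma|$ and $b(I)\le\operatorname{ex}(I)$. By (T1), the weight of $K$ factorizes over $I$ and the remaining contours. These lie in $\Lambda^N$ and touch neither $I$ nor each other.

For a large $C_0$ and $\eta=C_0z$, we have

$$\sum_{\gamma'\text{ touching }\gamma}w(\gamma')(e/\eta)^{|\gamma'|}\le|\gamma|.$$

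Under this condition, the Kotecký–Preiss theorem [KP] states the following. For a finite set $\mathcal L$ of contours, the partition function of non-touching subfamilies satisfies $\log Z(\mathcal L)=\sum_{\Delta\subset\mathcal L}\Phi^T(\Delta)$. Here $\Phi^T(\Delta)$ does not depend on $\mathcal L$, vanishes unless $\bigcup\Delta$ is connected, and satisfies

$$\sum_{\Delta\text{ touching }\gamma}|\Phi^T(\Delta)|\prod_{\gamma'\in\Delta}\eta^{-|\gamma'|}\le|\gamma|.$$

For a contour $X$, put $\Phi(X)=\sum_{\bigcup\Delta=X}\Phi^T(\Delta)$. Then $\Phi$ is invariant under lattice symmetries and $|\Phi(X)|\le\eta^{|X|}$. For a single plaquette, $\Phi=\log(1+z)$. Summing out the contours gives, for admissible $I$,

$$\mathbb P_n(I)\propto z^{\operatorname{ex}(I)}\kappa^{b(I)}\exp\Big(-\sum_{X\subset\Lambda,\ X\text{ touching }I}\Phi(X)\Big).\tag{2}$$

Here the limit $N\to\infty$ holds in total variation, by dominated convergence. Indeed, the plaquettes of $I$ that touch $\Lambda$ form a connected set of size $\operatorname{ex}(I)+(n+2)^{d-1}$, and the sum in (2) is at most $Cz$ times this size in absolute value.

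Let $N_n(X,I)$ count the plaquettes of $I$ that touch both $X$ and $\Lambda$. Define

$$\tau=\sum_{X\text{ touching }p}\eta^{|X|}\le Cz,\qquad \zeta=ze^{-\tau},$$

$$f_n(X,I)=\exp\Big(N_n(X,I)\,\eta^{|X|}-\Phi(X)\mathbf 1\{X\subset\Lambda,\ X\text{ touches }I\}\Big)-1 .$$

By symmetry, $\tau$ does not depend on the plaquette $p$. Whenever the indicator is nonzero, $N_n\ge1$. Therefore

$$0\le f_n(X,I)\le(Cz)^{|X|}.$$

Since $\sum_XN_n(X,I)\eta^{|X|}=\tau\,(\operatorname{ex}(I)+(n+2)^{d-1})$, the weight (2) is proportional to $\zeta^{\operatorname{ex}(I)}\kappa^{b(I)}\prod_X(1+f_n(X,I))$.

A *decorated interface* is a pair $J=(I,\mathcal X)$, where $\mathcal X$ is a finite set of contours touching $I$, called *decorations*. They may overlap $I$ and each other. Its *cost* and *weight* are

$$|J|=\operatorname{ex}(I)+\sum_{X\in\mathcal X}|X|,\qquad W_n(J)=\mathbf 1\{I\text{ admissible}\}\,\zeta^{\operatorname{ex}(I)}\kappa^{b(I)}\prod_{X\in\mathcal X}f_n(X,I).$$

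Expanding the product shows that (2) is the marginal of the probability measure proportional to $W_n$. From now on $\mathbb P_n$ denotes this measure. It is mirror invariant. We put $D_\star(J)=D_\star(I)$.

### 2.3 Walls

"Over $x$" means in the closed set $Q_x\times\mathbb R$. A column $x$ is *flat at level $\ell$* if over $x$ there is no decoration and $I$ equals $Q_x\times\{\ell\}$. Touching flat columns have the same level.

A *wall* is a decorated interface $a$ whose set $S(a)$ of non-flat columns, its *support*, is nonempty and connected. For $x\notin S(a)$, let $\ell_a(x)$ be the level of $x$ in $a$. A family of walls is *compatible* if no two supports touch. A wall *surrounds* $x$ if every path of columns from $x$ to infinity meets its support. If $a$ does not surround $x$, then $\ell_a(x)=0$.

**Lemma 2.** There is a bijection $\mathcal A\mapsto J(\mathcal A)$ from finite compatible families of walls to decorated interfaces, with the following properties.

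1. If $x\in S(a)$ with $a\in\mathcal A$, then $J$ over $x$, and $D_\star(J)$ in column $x$, are those of $a$ shifted up by $\sum_{a'\ne a}\ell_{a'}(x)$. If $x$ lies in no support, it is flat at level $\sum_a\ell_a(x)$.
2. $|J|=\sum_a|a|$ and $W_n(J)=\prod_aW_n(a)$.

*Proof.* Let $S$ be a component of the non-flat columns of $J$. Put $\bar S=\bigcup_{x\in S}Q_x$ and $T=I\cap(\bar S\times\mathbb R)$. Let $O$ be a component of $\mathbb R^{d-1}\setminus\bar S$. The columns of $O$ that touch $\bar S$ are flat, and $\partial O$ is connected by (T2). So these columns have a common level $\ell_O$, and $I$ meets $\partial O\times\mathbb R$ in the connected set $\partial O\times\{\ell_O\}\subset T$. An excursion over $O$ of a curve in $I$ can be rerouted through this set. Hence $T$ is connected.

To obtain the wall with support $S$, keep $J$ over $S$ and continue it flat at level $\ell_O$ over each $O$. Then shift it so that the unbounded $O$ has level $0$.

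Conversely, property 1 defines $J$ consistently from a compatible family, because for $a'\ne a$ the level $\ell_{a'}$ is constant on the columns touching $S(a)$. The result is connected because each $T$ is. The two constructions are inverse to each other.

We must check that separation, pockets and $D_\star$ are decided wall by wall. A path from top to bottom not crossing $I$ would pass, over a single $S$, from the upper part of a flat column to the lower part of a flat column. So the whole separates if and only if every wall does. In a flat column, the cells above the level then lie in $U^+$ and those below in $U^-$. Any path testing membership in $U^\pm$, $V_{\rm red}$ or $D_\star$ can therefore be stopped at its first flat column, and until then it stays over a single $S$.

Finally, each pocket, decoration and excess plaquette belongs to a single $S$. Admissibility is a condition on each wall separately, and $f_n$ is invariant under vertical shifts. This gives property 2. ∎

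**Lemma 3.** Every wall has $|S(a)|\le C|a|$ and $W_n(a)\le\bar w(a):=(C_1z)^{|a|}$. At most $C_1^k$ walls of cost $k$ surround a given column.

*Proof.* Suppose that over $B(x,1)$ there is no decoration, no vertical plaquette of $I$, and no column with two horizontal plaquettes. Since $I$ separates, these columns have their plaquettes at the same height, so $x$ is flat. This gives the first bound. The second follows from $b(I)\le\operatorname{ex}(I)$ and the bound on $f_n$.

For a wall of cost $k$, the plaquettes of $I$ that meet $T$ form a connected set of size at most $Ck$. It includes a plaquette of $\Pi$ within distance $Ck$ of the surrounded column. There are at most $C^k$ such sets, and at most $C^k$ colourings of each. The number of choices of decorations is at most $t^{-k}\prod_X(1+t^{|X|})\le C^k$, where $t$ is a small constant and $X$ ranges over the contours touching the set. ∎

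Put $\varepsilon=3C_1^2z$. Then $\varepsilon/\zeta\le C$, and

$$\sum_{a\text{ surrounding }x}\bar w(a)\,\varepsilon^{-|a|}\le\tfrac12.\tag{3}$$

A *gas* is a law on finite compatible families proportional to $\prod_aw'(a)$, where $0\le w'\le\bar w$ and $\sum_aw'(a)<\infty$. Thus $\mathbb P_n$ is a gas. In any gas, given distinct walls are all present with probability at most the product of their weights, as one sees by deleting them.

For a set $F$ of columns, let $\mathcal N(F)$ be the family of present walls that surround some column of $F$, and let $\mathfrak m(F)$ be its total cost. By Lemma 2, $\mathcal N(x)$ determines $J$ over $x$ and $D_\star(J)$ in column $x$. By (3),

$$\mathbb E_n\varepsilon^{-\mathfrak m(F)}\le\prod_{a}\big(1+\bar w(a)\varepsilon^{-|a|}\big)\le e^{|F|/2},$$

the product being over walls that surround a column of $F$. Hence

$$\mathbb P_n(\mathfrak m(F)\ge k)\le3\varepsilon^k\qquad\text{for }|F|\le2.\tag{4}$$

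**Lemma 4.** Suppose two gases give the same weights to all walls supported in $B(x,3r)$. Then their laws for the family of walls supported in $B(x,2r)$ differ by at most $Ce^{-r}$ in total variation.

*Proof.* We use the swapping argument of [vdB]. Sample the two gases independently. Collect all walls, from either sample, that are linked to $B(x,2r)$ by a chain of present walls with touching supports. If all collected walls are supported in $B(x,3r)$, exchange them between the samples. This is a measure-preserving involution that exchanges the two families in question.

Otherwise there is a chain of distinct present walls, starting in $B(x,2r)$, with total cost $k\ge r/C$. By Lemma 3 there are at most $|B(x,2r)|C^k$ possible chains of cost $k$. Each is present with probability at most $(2C_1z)^k$. Sum over $k$. ∎

Call an event *$(x,r)$-local* if it is determined by $\mathcal N(B(x,r))$. By (4) and Lemma 3, all these walls are supported in $B(x,2r)$ except with probability $Ce^{-r}$. When $S(a)\subset B_n$, the weight $W_n(a)$ depends neither on $n$ nor on the position of $a$.

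Apply Lemma 4 to two cubes, possibly translated. It shows that $\mathbb P(E)=\lim_n\mathbb P_n(E)$ exists for local events and is translation invariant. It also gives

$$|\mathbb P_n(E)-\mathbb P(E)|\le Ce^{-r}\quad\text{if $E$ is $(x,r)$-local and }B(x,3r)\subset B_n.\tag{5}$$

## 3. Spires and a renewal equation

Fix a type $\star$, and let $o$ be the cell $(0,0)$. A *spire* $P$ consists of the following data.

* A contour $I_P$, made of the bottom and the $\nu$ sides of $o$ together with plaquettes lying at heights $\ge0$. The cell $o$ must lie in a bounded component of its complement, called the *root pocket*.
* A finite set of decorations that lie at heights $\ge0$ and touch $I_P$.
* In the Potts case, a colour for each pocket other than the root.

Put $\operatorname{ex}(P)=|I_P|-\nu-2$, and

$$|P|=\operatorname{ex}(P)+\sum_X|X|,\qquad W(P)=\zeta^{\operatorname{ex}(P)}\kappa^{b(I_P)-1}\prod_Xf(X,I_P),$$

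where $f$ is $f_n$ with $\Lambda$ replaced by $\mathbb R^d$. The number of vertical plaquettes of $I_P$ in positive layers is at least $b(I_P)-1$ and at most $\operatorname{ex}(P)$. The only spire of cost $0$ is $\partial o$. Counting as in Lemma 3, with $C_1$ chosen large enough, we get

$$\sum_{|P|\ge k}W(P)\le2\varepsilon^k\qquad(k\ge0).\tag{6}$$

Define $D_\star(P)$ as in §2.1. The unbounded region plays the role of $U^+$ and is red, and the root pocket plays the role of $U^-$ and is blue. Let $\operatorname{ht}(P)$ be the highest layer meeting $D_\star(P)$. Let $\operatorname{tip}(P)$ be the lexicographically first column of $D_\star(P)$ in that layer.

Let $H$ be a decorated interface or a spire, with underlying plaquette set $I$. Its *reach* is the maximal height of $I$ and the decorations. Layer $k$ is a *neck* if the open slab between heights $k-1$ and $k$ meets no decoration, and meets $I$ exactly in the sides of one cell. A *neck over $\mathcal W$* is defined in the same way, looking only over the set of columns $\mathcal W$.

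**Lemma 5.** Suppose $D_\star(H)$ meets layer $h\ge0$. Then in every neck $k\in[1,h]$, the set $D_\star(H)$ consists of the neck cell alone. Moreover

$$|H|\ge\nu h+\#\{k\in[1,h]\text{ not a neck}\}+(\operatorname{reach}(H)-h).$$

*Proof.* The set $D_\star(H)$ meets each layer $k\in[1,h]$ in a finite nonempty set. Its boundary within the layer consists of vertical plaquettes of $I$. There are $\nu$ of them if the set is one cell, and at least $\nu+2$ otherwise.

Hence, counting decorations with multiplicity, the layer contains at least $\nu$ vertical plaquettes, with equality only for a neck. By connectedness, each further layer up to the reach contains a vertical plaquette of $I$ or of a decoration. All these plaquettes are counted in $|H|$. ∎

Applying this to $J(\mathcal N(x))$ gives

$$g_\star(x)\ge h\ \Longrightarrow\ \mathfrak m(x)\ge\nu h.\tag{7}$$

### Cutting and pasting

Fix a cell $v=(y,k)$ with $k\ge1$, and a window $\mathcal W=B(y,2L)$ with $L\ge2$. When $H$ is a spire, take $L=\infty$. When $H$ is a decorated interface, assume $\mathcal W\subset B_n$. The *zone* is the set of cells with column in $\mathcal W$ and layer at least $k$. A spire is *narrow* if it lies over $B(0,L)$.

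Say that $H$ has a *stump* at $v$ if $v\in D_\star(H)$ and, over $\mathcal W$ and strictly above height $k-1$, there is no decoration and $I$ consists of the sides and top of $v$.

For such $H$ and narrow $P$, define $H\oplus P$ as follows. Remove the top of $v$, and add $P$ without its bottom face, translated so that $o$ goes to $v$. The root pocket merges with the region of $v$ and takes its colour.

**Lemma 6.** (a) $H\oplus P$ is an object of the same kind as $H$. Its weight is the weight of $H$ times $W(P)$. The set $D_\star(H\oplus P)$ meets the zone in $v+D_\star(P)$.

(b) Suppose layer $k$ is a neck of $H'$ over $\mathcal W$, with cell $v\in D_\star(H')$. Suppose the part of $H'$ over $\mathcal W$ strictly above height $k-1$ lies over $B(y,L)$. Then $H'=H\oplus P$ for a unique $H$ with a stump at $v$ and a unique narrow $P$.

*Proof.* In both situations, consider the cells on the lateral rim of the zone, and the cells of its bottom layer other than $v$. They lie in $U^+$, since one can walk within that layer to the rim and then straight up. (If $L=\infty$, one walks to infinity within the layer.) Every path leaving the zone passes through one of these cells or through $v$. In (b) we have $v\notin U^+$, so the upper part encloses $v$ once the bottom of $v$ is added.

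The upper and lower parts are attached only through the sides of $v$, which form a connected set. So the whole is connected if and only if both parts are. Its regions other than $U^+$ are those of $H$ and the pockets of $P$, with the root pocket merged into the region of $v$. In particular, separation is preserved.

The excess is additive. No decoration crosses the neck, and each decoration touches the same plaquettes in the whole as in its own part. Thus the weights multiply.

A $\star$-path avoids $U^+$, so it can pass between the two parts only through $v$. For top and bot, this shows that $v$ has the same status in $H$ as in the whole, and it identifies $D_\star$ in the zone.

For the other types, $v\in D_\star$ forces $v$ to be non-red, because $v$ is adjacent to $U^+$. Red paths therefore avoid $v$, so $V_{\rm red}$ is determined separately in the two parts. It does not depend on which non-red colour $v$ has. For type blue, $v$ is blue. The same two conclusions follow. ∎

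### Renewal

For $j,s\ge0$ and $k\ge1$, define the following total weights of spires.

* $R(j,s)$ counts spires with $\operatorname{ht}=j$ and reach at least $j+s$. Put $R(j)=R(j,0)$.
* $u(j,s)$ counts those among them with no neck in $[1,j]$.
* $\pi_\star(k)$ counts spires with a stump in layer $k$ and no neck in $[1,k-1]$.

Cut a spire at its lowest neck in $[1,j]$, if it has one. Lemmas 5 and 6 give

$$R(j,s)=u(j,s)+\sum_{k=1}^j\pi_\star(k)\,R(j-k,s).\tag{8}$$

By Lemma 5 and (6),

$$u(j,s)\le2\varepsilon^{(\nu+1)j+s},\qquad\pi_\star(k)\le2\varepsilon^{(\nu+1)k-1}.$$

Also $u(0,0)\ge1$. The bare tower of two cells gives $\pi_\star(1)\ge\zeta^\nu$.

The series $\hat\pi(t)=\sum_k\pi_\star(k)t^k$ and $\hat u(t)=\sum_ju(j,0)t^j$ converge for $|t|<\varepsilon^{-\nu-1}$. This radius exceeds $\zeta^{-\nu}$ for small $z$. We may therefore define $\alpha_\star$ by

$$\hat\pi(e^{\alpha_\star})=1,\qquad\text{and then}\qquad e^{-\alpha_\star}\ge\zeta^\nu.\tag{9}$$

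**Lemma 7.** There is $R_\infty\in(0,\infty)$ such that

$$R(j)=R_\infty e^{-\alpha_\star j}(1+O(e^{-cj})),\qquad R(j,s)=O(\varepsilon^se^{-\alpha_\star j}).$$

*Proof.* By (8), $\sum_jR(j)t^j=\hat u(t)/(1-\hat\pi(t))$. The coefficients of $\hat\pi$ are nonnegative and $\pi_\star(1)>0$. So $e^{\alpha_\star}$ is the only zero of $1-\hat\pi$ in $|t|\le e^{\alpha_\star}$, and hence in a slightly larger disc. It is simple, and $\hat u(e^{\alpha_\star})\ge1$. Subtracting the pole gives the first estimate.

By induction and (9), the $j$th coefficient of $1/(1-\hat\pi)$ is at most $e^{-\alpha_\star j}$. Convolving with $u(\cdot,s)$ gives the second estimate. ∎

## 4. Proof of Theorem 3

In this section $O(\cdot)$ is uniform as $z\to0$. Put $\tilde\pi(k)=\pi_\star(k)\zeta^{-\nu k}$.

A spire counted by $\pi_\star(k)$ has cost at least $\nu k+k-1$. By (6), those of cost at least $\nu k+2$ contribute $O(z^2)$ to $\sum_k\tilde\pi(k)$.

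The remaining spires have $k\le2$, and $D_\star$ has one cell in each of the layers $0,\dots,k$. These cells lie in one column, since a sideways step costs two extra horizontal plaquettes. One such spire is the bare tower with $k=1$, which contributes $1$.

Each of the others is a straight tower with one extra plaquette $p$ touching the tube $\partial Q_0\times\mathbb R$. This plaquette is horizontal at height $0$ if $k=1$, and vertical in layer $1$ if $k=2$. Let $\mathcal T$ be the set of these plaquettes. It contains exactly one vertical translate of each plaquette touching the tube. There are three contributions.

* **$p$ is a decoration.** This contributes $N(p)\eta-z+O(z^2)$, where $N(p)$ counts the tube plaquettes touching $p$. By double counting, $\sum_{p\in\mathcal T}N(p)\eta=\nu\tau+O(z^2)$.
* **$p$ belongs to $I_P$ and is outside the tube.** There are $|\mathcal T|-\nu-1$ choices, each contributing $\zeta$.
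* **$p$ belongs to $I_P$ and is the top of $o$.** This creates a pocket, which must lie in $D_\star$. The contribution is $s_\star\zeta$.

Therefore

$$\sum_k\tilde\pi(k)=1+\nu\tau+(s_\star-\nu-1)z+O(z^2).$$

By (9), $t=e^{\alpha_\star}\zeta^\nu\le1$ solves $1/t=\sum_k\tilde\pi(k)t^{k-1}$. Hence $t=1+O(z)$, and then $1/t=\sum_k\tilde\pi(k)+O(z^2)$. Using $\zeta=ze^{-\tau}$ and $z=e^{-\beta}(1+z)$, we obtain

$$e^{-\alpha_\star}=e^{-\nu\beta}\big(1+(s_\star-1)z+O(z^2)\big).$$

This is the stated expansion. It gives $\alpha_{\rm top}<\alpha_{\rm dob}$ and $\alpha_{\rm blue}<\alpha_{\rm bot}$, and also $\alpha_{\rm top}<\alpha_{\rm bot}$ in the FK case. By (9), it remains to show $\pi_{\rm dob}\ge\pi_{\rm red}\ge\pi_{\rm blue}$, each with strict inequality for some $k$.

*Red and dob.* Suppose $P$ has a stump at $v$ for type red. Let $O$ be the unbounded component of $\mathbb R^d\setminus D_{\rm red}(P)$. By (T2), $\partial O$ is connected, and it contains faces of $o$ and $v$. Each of its plaquettes separates a cell of $V_{\rm red}$ from a cell of $D_{\rm red}$, which is therefore non-red. So $v\in D_{\rm dob}(P)$. For strictness, take $o$ and one blue cell in layer $1$ that touches $o$ without sharing a face.

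*Blue and red.* Clearly $D_{\rm blue}\subset D_{\rm red}$. For strictness, take all faces of the cell $(0,1)$ and of its $2d$ neighbours. Colour $(0,1)$ red and its neighbours blue. The red cell is not in $V_{\rm red}$, so $(0,2)$ belongs to $D_{\rm red}$ but not to $D_{\rm blue}$. ∎

## 5. Proof of Theorem 2(a)

Fix $\star$, and write $\alpha=\alpha_\star$ and $\rho=\rho_\star$. Let $E_h$ be the event that $0$ is a $(\star,+)$-peak of height $h$. It is $(0,h^2)$-local, so $\rho(h)=\mathbb P(E_h)$ exists.

**Step 1: a lower bound.** Consider the event that no wall surrounds a column of $B(0,2)$, and that $\mathfrak m(x)<h$ for all $x\in B(0,h^2)$. By (4), it has probability at least $1/2$ for large $h$.

On this event, add the wall obtained from $\Pi$ by raising column $0$ to height $h$. It has support $B(0,1)$ and weight $\zeta^{\nu h}$. This map is injective, and its image lies in $E_h$ by Lemma 2 and (7). Thus, for large $h$,

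$$\rho(h)\ge\tfrac12\zeta^{\nu h}.\tag{10}$$

**Step 2: representations.** Let $m$ be a large integer, $4m\le h\le4m+4$, and $L=m^2$. For $2m\le k<3m$, let $F(y,k)$ be the following event: there is a stump at $(y,k)$ with window $B(y,2L)$, and no layer in $[2m,k)$ is a neck over this window.

This event is local. Its probability $\mu_k=\mathbb P(F(y,k))$ depends on $m$, but on neither $y$ nor $h$.

A *representation* of $J$ is an expression $J=H\oplus P$, pasted at a cell $(y,k)$ with $2m\le k<3m$, such that

$$H\in F(y,k),\qquad P\text{ is narrow},\qquad\operatorname{ht}(P)=h-k,\qquad y+\operatorname{tip}(P)=0.$$

Let $Y(J)$ be the number of representations. Each is determined by $(y,k)$, so $Y\le m|B(0,L)|$. By Lemma 6(a),

$$\lim_n\mathbb E_nY=\sum_{k=2m}^{3m-1}\mu_k\sum_{\substack{P\text{ narrow}\\ \operatorname{ht}(P)=h-k}}W(P).\tag{11}$$

**Step 3: a typical peak has exactly one representation.** Define

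$$\mathcal G=\{\mathfrak m(\{0,x\})<\nu h+m\ \text{ for all }x\in B(0,h^2)\}.$$

We claim that $Y=\mathbf 1_{E_h}$ on $\mathcal G$.

Both $Y\ge1$ and $E_h$ imply $g_\star(0)=h$, so assume this. Put $J_0=J(\mathcal N(0))$. Then $\nu h\le|J_0|<\nu h+m$. By Lemma 5, fewer than $m$ of the layers $1,\dots,h$ fail to be necks of $J_0$. By Lemma 3, $J_0$ is flat at level $0$ outside $B(0,L/2)$.

Every flat column of $J_0$ has level less than $m$. Indeed, the cells below its level lie in $D_\star$ and have no side in the interface. By Lemma 5, none of their layers in $[1,h]$ is a neck.

We next compare $J$ with $J_0$ over a column $x\in B(0,h^2)$. If $\mathcal N(x)\subset\mathcal N(0)$, they agree there by Lemma 2.

Otherwise $x$ is flat in $J_0$. Indeed, if $x\in S(a)$ with $a\in\mathcal N(0)$, then every other wall surrounding $x$ surrounds all of $S(a)$, and hence surrounds $0$. The family $\mathcal N(x)\setminus\mathcal N(0)$ has cost less than $m$ on $\mathcal G$, so its decorated interface has reach less than $m$. By Lemma 2, neither $J$ nor $J_0$ has anything over $x$ above height $2m-2$.

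So over $B(0,h^2)$, the objects $J$ and $J_0$ agree above height $2m-2$, and their sets $D_\star$ agree in layers $\ge2m$. Consequently, for every $y\in B(0,L)$, the necks of $J$ over $B(y,2L)$ in layers $\ge2m$ are exactly those of $J_0$.

Let $v=(y,k)$ be the cell of the lowest neck of $J_0$ in $[2m,3m)$. Such a neck exists, because there are $m$ such layers. Any representation must be pasted at $v$.

Conversely, Lemma 6(b) gives $J=H\oplus P$ at $v$, with $H\in F(y,k)$ and $P$ narrow. Over $B(0,h^2)$, the part of $D_\star(J)$ in layers $\ge k$ is $v+D_\star(P)$. So the conditions $\operatorname{ht}(P)=h-k$ and $y+\operatorname{tip}(P)=0$ both hold exactly when $E_h$ does. This proves the claim.

**Step 4: the base cancels.** By (4), $\mathbb P_n(\mathcal G^c)\le3|B(0,h^2)|\varepsilon^{\nu h+m}$. A spire that is not narrow has cost at least $L/2$. Thus (6), (11) and Step 3 give, for large $m$,

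$$\Big|\rho(h)-\sum_{k=2m}^{3m-1}\mu_kR(h-k)\Big|\le h^C\varepsilon^{\nu h+m}+2m\varepsilon^{L/2}\le e^{-h}\zeta^{\nu h}.\tag{12}$$

The last inequality uses $\varepsilon/\zeta\le C$, $h\le5m$, and the smallness of $\varepsilon$.

By (10), the error in (12) is at most $2e^{-h}\rho(h)$. Since $\mu_k\ge0$ and $h-k\ge m$, Lemma 7 gives

$$e^{\alpha h}\rho(h)=\Big(R_\infty\sum_{k=2m}^{3m-1}\mu_ke^{\alpha k}\Big)\big(1+O(e^{-cm})\big).\tag{13}$$

The first factor is the same for all $h\in[4m,4m+4]$. Taking $m=\lfloor h/4\rfloor$, we conclude that

$$\frac{e^{\alpha(h+1)}\rho(h+1)}{e^{\alpha h}\rho(h)}=1+O(e^{-ch}).$$

Hence $e^{\alpha h}\rho(h)$ converges exponentially fast to a limit in $(0,\infty)$. Define $A_\star$ by writing this limit as $A_\star(1-e^{-\alpha})$. This proves Theorem 2(a). ∎

We record one more consequence. Suppose $\mathcal G\cap E_h$ holds and $J$ reaches height $h+s$ over $B(0,h^2)$. Then the spire in its representation is counted by $R(h-k,s)$. The first factor in (13) is bounded in $m$. So Lemma 7, (9) and the bound on $\mathbb P_n(\mathcal G^c)$ give, uniformly in $s\ge0$,

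$$\mathbb P\big(E_h,\ J\text{ reaches height }h+s\text{ over }B(0,h^2)\big)=O\big(e^{-\alpha h}(\varepsilon^s+e^{-h})\big).\tag{14}$$

## 6. Proof of Theorem 2(b)

We use the Chen–Stein bound [AGG, Theorem 2]. Let $\xi_i$ be indicators with means $p_i$, and give each index $i$ a set of *neighbours* that contains $i$. Define

* $b_1=\sum p_ip_j$, over all pairs with $j$ a neighbour of $i$;
* $b_2=\sum\mathbb E\xi_i\xi_j$, over such pairs with $j\ne i$;
* $b_3=\sum_i\mathbb E\big|\mathbb E[\xi_i-p_i\mid\xi_j,\ j\text{ not a neighbour of }i]\big|$.

Then $(\xi_i)$ is within $4(b_1+b_2+b_3)$ in total variation of independent Poisson variables with means $p_i$.

Put $\theta=1/(10d)$ and let $\delta\le\theta$. Write

$$r=\lceil\log^2n\rceil,\qquad h_0=\min_\star h_\star,\qquad\bar p=n^{-(d-1)(1-\delta)}.$$

Note that $e^{-\alpha_\star h_\star}\le\bar p$. By Theorem 3, $\varepsilon^\nu\le e^{-(1-\theta)\alpha_\star}$ for every type when $\beta$ is large. Therefore

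$$\varepsilon^{\nu h_0}\le n^{-(d-1)+1/5}.\tag{15}$$

Below, $c_1>0$ denotes a small constant that does not depend on $\delta$.

**Truncation.** Discard the indices with $h>\log n$, and those with $B(x,3r)\not\subset B_n$. By (4), (7) and (15), the probability that any discarded peak occurs is

$$O\big(n^{d-1}\varepsilon^{\nu\log n}+rn^{d-2}\varepsilon^{\nu h_0}\big)=O(n^{-1/2}).$$

The discarded Poisson variables also have total mean $O(n^{-1/2})$.

For a remaining index $i=(x,h,\star,\pm)$, the peak event is $(x,r)$-local. Let $\xi_i$ be its indicator computed using only the walls supported in $B(x,2r)$. It differs from the true indicator with probability at most $Ce^{-r}$. This is smaller than any power of $n$, so we ignore such errors below.

By (5) and Theorem 2(a), $p_i=\lambda_\star(h)(1+O(n^{-c_1}))$. Replacing the Poisson means $p_i$ by $\lambda_\star(h)$ therefore costs $O(n^{(d-1)\delta-c_1})$ in total variation.

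Call two indices neighbours if their columns are within distance $6r$. There are $n^{d-1+o(1)}$ pairs of neighbours.

**The terms $b_1$ and $b_3$.** We have $b_1\le n^{d-1+o(1)}\bar p^{\,2}=O(n^{-1})$.

The non-neighbours of $i$ are determined by the walls whose supports miss $B(x,4r)$. Given those walls, the others form a gas whose weights are unchanged on walls supported in $B(x,3r)$. Lemma 4 gives $b_3=O(n^de^{-r})$.

**The term $b_2$.** Consider two distinct peaks, at columns $x,x'$ and of heights $h,h'$. There are three cases.

1. *The signs are opposite.* As in Lemma 5, $J(\mathcal N(\{x,x'\}))$ has at least $\nu$ vertical plaquettes in each of $h+h'$ distinct layers. So $\mathfrak m(\{x,x'\})\ge2\nu h_0$.

2. *The columns are at distance greater than $h_0^2$.* If no wall surrounds both, then (7) gives $\mathfrak m(\{x,x'\})\ge2\nu h_0$. A wall surrounding both has cost at least $h_0^2/C$, which gives the same bound for large $n$.

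3. *The signs are equal and the distance is at most $h_0^2$.* By the definition of a peak, the types differ. By §4 we may label them so that $\alpha_{\star'}<\alpha_\star$, where $x$ has type $\star$. Then $h_{\star'}-h_\star\ge c_1\log n$ for large $n$. Apply (5) and (14) with $s=(h_{\star'}-h)_+$. Since $h\ge h_\star$, the pair has probability
$$O\big(e^{-\alpha_\star h}(\varepsilon^s+e^{-h})\big)=O\big(\bar p\,(e^{-(h_{\star'}-h_\star)}+e^{-h_\star})\big)=O(\bar p\,n^{-c_1}).$$

In the first two cases, (4) bounds the probability by $3\varepsilon^{2\nu h_0}$. With (15), this gives

$$b_2\le n^{-(d-1)+2/5+o(1)}+n^{(d-1)\delta-c_1+o(1)}.$$

Choose $\delta$ with $(d-1)\delta<c_1/2$. All the errors are then $O(n^{-c})$. ∎

## 7. Proof of Theorem 1

If $M^+_\star\ge1$, the lexicographically first global maximizer of $g_\star$ is a peak. So for $h\ge h_\star$, the event $\{M^\pm_\star<h\}$ says exactly that there is no $(\star,\pm)$-peak of height at least $h$.

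In the Poisson model of Theorem 2(b), different pairs $(\star,\pm)$ are independent, and this event has probability

$$\exp\big(-A_\star n^{d-1}e^{-\alpha_\star h}\big)=\Pr\big(\lfloor t_\star(n)+G/\alpha_\star\rfloor<h\big).$$

At $h=h_\star$, this is at most $\exp(-cn^{(d-1)\delta})$. So values below $h_\star$ are negligible, and the total variation bound follows.

For the mean, (4) and (7) give $\mathbb P_n(M^\pm_\star\ge h)\le3n^{d-1}\varepsilon^{\nu h}$, and $M^\pm_\star\ge0$. Hence values of modulus above $\log n$ contribute $O(n^{-1})$ to the mean. The same holds for the discretized Gumbel variable. The two means therefore differ by $O(n^{-c}\log n)$.

Finally, for non-integer $y$,

$$\lfloor y\rfloor=y-\frac12+\sum_{k\ne0}\frac{e^{2\pi iky}}{2\pi ik},$$

with uniformly bounded symmetric partial sums. Substitute $y=t_\star(n)+G/\alpha_\star$, and use $\mathbb EG=\gamma_{\rm E}$ and $\mathbb Ee^{isG}=\Gamma(1-is)$. After decreasing $c$, this gives (1). ∎
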